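\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{pcprestatement}{Theorem~\ref{thm:pcp}}
\newtheorem*{structuralrestatement}{Theorem~\ref{thm:structural}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\csp}{\textsc{Boolean Max-2-CSP}\xspace}
\newcommand{\mc}{\textsc{Max-Cut}\xspace}
\newcommand{\zo}{\{0,1\}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Oh}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\Pp}{\mathcal P}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\nae}{\operatorname{NAE}}

\newcommand{\pcpstatement}{%
There are constants $d$ and $\gamma>0$ for which the following problem is NP-hard. Given a 3-CNF formula with a $d$-monotone incidence graph, distinguish between two cases.
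\begin{enumerate}
\item Some assignment gives every clause both a true and a false literal.
\item Every assignment falsifies at least a $\gamma$-fraction of the clauses.
\end{enumerate}}

\newcommand{\structuralstatement}{%
For every $d$ there is an $\ell_0$ such that the following holds for each fixed $\ell\geq\ell_0$. If $G$ is $d$-monotone and has maximum degree at most $3$, then the $\ell$-subdivision of $G$ has twin-width at most $4$, queue number at most $2$, and stack number at most $3$. Witnesses for these bounds can be computed in polynomial time.}

\title{A PCP Theorem for Constraint Satisfaction Problems\\ on Bounded Twin-Width Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boolean arity-two maximum constraint satisfaction problems (\csp) have polynomial-time approximation schemes on minor-free graphs and, by recent work of DeHaan and Lee, on graphs of bounded rank-width. We prove that these results do not extend to bounded twin-width, which generalizes both. In fact, \mc is APX-hard on graphs that simultaneously have maximum degree at most $3$, twin-width at most $4$, queue number at most $2$, and stack number at most $3$. Lowering any one of the four numbers gives a class with an approximation scheme. The same holds for \textsc{Vertex Cover}, \textsc{Independent Set}, and \textsc{Dominating Set}. The proof has two parts.
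\begin{enumerate}
\item The PCP theorem holds on \emph{monotone} graphs, whose edges are given by a constant number of increasing partial maps of an ordered set.
\item Subdividing each edge of a subcubic monotone graph a constant number of times brings its twin-width down to $4$, its queue number to $2$, and its stack number to $3$.
\end{enumerate}
We also show that H{\aa}stad's optimal bounds for \textsc{Max-3-SAT} and \textsc{Max-3-Lin(2)} hold at bounded twin-width, and that bounded rank-width is the exact limit of approximation schemes for \csp on vertex-minor-closed classes.
\end{abstract}

\section{Introduction}

In \csp, each edge $uv$ of a simple graph $G=(V,E)$ carries a satisfiable constraint $f_{uv}:\zo^2\to\zo$, and we look for a labeling $V\to\zo$ that satisfies as many constraints as possible. \mc is the case in which every constraint is an inequality. A \emph{polynomial-time approximation scheme} (PTAS) finds, for each fixed $\e>0$, a solution within a factor $1\pm\e$ of the optimum in polynomial time. We call a problem \emph{APX-hard} if this task is NP-hard for some $\e>0$.

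Although \mc is APX-hard in general, restrictions on $G$ can yield a PTAS. Baker's technique gives one on planar graphs and on graphs excluding a fixed minor \cite{Bak94,DHK05}. DeHaan and Lee \cite{DL26} recently gave a randomized PTAS for \csp on graphs of bounded rank-width, and deduced one for interval graphs. This paper asks how far such results can go. The first case to consider is bounded twin-width.

\paragraph{The twin-width of a graph.}
Twin-width was introduced by Bonnet, Kim, Thomass\'e, and Watrigant \cite{TW1}. It is bounded on minor-free graphs, on bounded rank-width graphs, and on unit interval graphs, and it gives a single explanation for the tractability of first-order model checking on all of them. Classes of bounded twin-width are also very small: they have only $n!\,2^{\Oh(n)}$ labeled graphs on $n$ vertices \cite{TW2}. In particular, they miss almost all cubic graphs, and the usual proofs of APX-hardness do not apply to them.

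\paragraph{Queues, stacks, and monotone graphs.}
A queue layout orders the vertices of a graph and partitions its edges into sets with no nested pair. A stack layout, or book embedding, forbids crossing pairs instead. Graphs with a bounded number of queues or stacks have bounded twin-width \cite{TW2}. We work with a yet more restricted class. A graph is \emph{$d$-monotone} if there are an ordering of its vertices and $d$ strictly increasing partial maps $\psi_1,\dots,\psi_d$ such that every edge has the form $\{x,\psi_i(x)\}$.

\paragraph{Our results.}
The main theorem rules out a PTAS on all of these classes, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
\mc, \textsc{Vertex Cover}, \textsc{Independent Set}, and \textsc{Dominating Set} are APX-hard on graphs that have maximum degree at most $3$, twin-width at most $4$, queue number at most $2$, and stack number at most $3$. This holds even if witnesses for these bounds are part of the input.
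\end{theorem}

Each of the four numbers is best possible. Graphs of maximum degree $2$ are unions of paths and cycles. Graphs with one queue or two stacks are planar \cite{HR92,BK79}, so Baker's technique applies. Graphs of twin-width at most $3$ exclude a fixed grid as an induced minor (\cite{ACHO25}; see also \cite{BC26}), so the subcubic ones have bounded tree-width \cite{Kor23}. Thus, on subcubic graphs, these problems pass from polynomial time at twin-width $3$ directly to APX-hardness at twin-width $4$.

Theorem~\ref{thm:main} is obtained by combining standard gadgets with two new statements. The first is a strengthening of the PCP theorem, and the second is structural.

\begin{theorem}\label{thm:pcp}
\pcpstatement
\end{theorem}

\begin{theorem}\label{thm:structural}
\structuralstatement
\end{theorem}

Monotonicity is preserved by parallel repetition and by local gadgets, so Theorem~\ref{thm:pcp} can replace the PCP theorem in other reductions. For example, no ratio better than the general one is achievable for the following problems on all classes of bounded twin-width.

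\begin{theorem}\label{thm:hastad}
For every $\e>0$ there is a $d$ such that it is NP-hard to approximate \textsc{Max-3-Lin(2)} within $\frac12+\e$, and \textsc{Max-3-SAT} within $\frac78+\e$, on instances whose incidence graph has maximum degree, queue number, and twin-width at most $d$.
\end{theorem}

Finally, we record a converse to the theorem of DeHaan and Lee for classes closed under vertex-minors, the containment relation associated with rank-width. Its proof is short and does not need the results above.

\begin{theorem}\label{thm:vertexminor}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Then \csp has a randomized PTAS on a vertex-minor-closed class if and only if the class has bounded rank-width.
\end{theorem}

\subsection{Related Prior Work}

\paragraph{Approximation on bounded twin-width graphs.}
Given a witness of bounded twin-width, \textsc{Dominating Set} has a constant-factor approximation \cite{TW3}. Theorem~\ref{thm:main} shows that this cannot be improved to a PTAS. Exact NP-hardness at twin-width $4$ is known, because subdividing each edge of any $n$-vertex graph about $2\log n$ times gives twin-width at most $4$ \cite{BBD22}. Such long subdivisions are easy to approximate. Bonnet, Dumas, and Duron \cite{BDD26} recently proved the first conditional hardness of approximation for bounded twin-width, for \textsc{Independent Set}. We know of no earlier result that excludes a PTAS for \mc at bounded twin-width, or for any of our four problems when the degree, queue number, or stack number is bounded as well.

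\paragraph{CSPs on other structured graphs.}
Independently of \cite{DL26}, Ahmadzadeh and Alimi \cite{AA26} gave an efficient PTAS for \mc on interval graphs. They also proved APX-hardness on chordal graphs, which have unbounded twin-width. Romero, Wrochna, and \v{Z}ivn\'y \cite{RWZ23} proposed treewidth-pliability as the exact condition for a PTAS over unbounded alphabets. Monotone graphs include expanders \cite{BY13}, as do graphs with two queues or three stacks \cite{DSW16}, so that proposal predicts hardness for our classes. We confirm the prediction for these classes, already over the Boolean alphabet. We do not settle it for arbitrary families of expanders.

\paragraph{Structured PCPs.}
Earlier PCPs with a prescribed query pattern include those with linear structure \cite{DM11}, rectangular PCPs \cite{BHPT20}, and PCPs on high-dimensional expanders \cite{BMVY25}. Their graphs are not known to have bounded twin-width. We use two classical schemes for private information retrieval \cite{BF90,CGKS98}, together with proof composition \cite{AS98,BGHSV06,DR06}. The idea of reading a PCP through private information retrieval comes from cryptography \cite{BMW98}, where it serves to shorten communication. Here it controls the shape of the graph. We also use the expander replacement of \cite{PY91}. Its compatibility with monotone maps was exploited by Dvir and Wigderson \cite{DvW10}.

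\paragraph{Subdivisions.}
Dujmovi\'c and Wood \cite{DW05} showed that graphs of bounded queue number have bounded-length subdivisions with two queues, and others with three stacks. Bonnet, Bourneuf, Geniet, and Thomass\'e \cite{BBGT24} showed that bounded-length subdivisions reduce sparse graphs of bounded twin-width to an absolute constant twin-width. The new points in Theorem~\ref{thm:structural} are the optimal constant $4$ and the fact that a single uniform subdivision meets all three bounds.

\subsection{Preliminaries}

\paragraph{Notation.}
Let $[n]:=\{1,\dots,n\}$, and order $\Z_N=\{0,\dots,N-1\}$ as usual. Logarithms are binary. The \emph{$\ell$-subdivision} of a graph places $\ell$ new vertices on every edge. The \emph{incidence graph} of a CSP instance joins each constraint to its variables. Constraints may be repeated, and the three literals of a clause need not be distinct.

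\paragraph{Width parameters.}
The \emph{quotient} of a graph by a partition of its vertices has one node for each part. Two distinct parts are adjacent if some edge joins them.

\begin{definition}
A graph has \emph{twin-width} at most $w$ if its partition into singletons can be turned into a single part by merging two parts at a time, so that at all times each part $X$ has at most $w$ other parts $Y$ with both an edge and a non-edge between $X$ and $Y$.
\end{definition}

We always prove the stronger property that every quotient in the sequence has maximum degree at most $w$.

\begin{definition}
Given a vertex ordering, edges $ab$ and $a'b'$ \emph{nest} if $a<a'<b'<b$ and \emph{cross} if $a<a'<b<b'$. The \emph{queue number} is the least $k$ such that, for some ordering, the edges split into $k$ sets with no nesting pair. The \emph{stack number} is defined in the same way with crossing pairs.
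\end{definition}

\paragraph{Monotone graphs.}
``Increasing'' always means strictly increasing. Restrictions, inverses, and compositions of increasing partial maps are increasing. A $d$-monotone graph is always given together with its ordering and its maps. It has maximum degree at most $2d$. It also has queue number at most $2d$, as we can split each map according to whether $\psi(x)>x$.

\begin{lemma}\label{lem:local}
Let $G$ be $d$-monotone, and let $\phi:V(G')\to V(G)$ have preimages of size at most $c$. Suppose $\phi$ sends the ends of each edge of $G'$ to vertices at distance at most $c$. Then $G'$ is $c^2(2d+1)^c$-monotone.
\end{lemma}
\begin{proof}
Name the vertices of $G'$ by pairs $(x,i)$, where $x$ is the image under $\phi$ and $i\in[c]$, and order them lexicographically. Every edge has the form $\{(x,i),(\psi(x),j)\}$, where $\psi$ is a composition of $c$ maps, each of which is the identity, one of the given maps, or the inverse of one. For fixed $\psi,i,j$, the map $(x,i)\mapsto(\psi(x),j)$ is increasing.
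\end{proof}

\paragraph{Known tools.}
The proof of Theorem~\ref{thm:pcp} uses three published results.

\begin{theorem}[PCP theorem \cite{AS98,ALMSS98}]\label{thm:oldpcp}
For some $\gamma>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment falsifies at least a $\gamma$-fraction of the clauses.
\end{theorem}

\begin{theorem}[PCPs of proximity \cite{BGHSV06,DR06}]\label{thm:pcpp}
For every $\delta>0$ there are $\kappa\in\mathbb N$, $\rho>0$, and a polynomial-time algorithm that turns a Boolean circuit $K$ into a non-empty list of tests. Each test reads $\kappa$ fixed bits of a pair $(y,y')$, where $y$ is an input for $K$ and $y'$ is an auxiliary string. If $K$ accepts $y$, then some $y'$ passes all tests. If $y$ differs from every accepted input in at least a $\delta$-fraction of its bits, then for every $y'$ at least a $\rho$-fraction of the tests fail.
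\end{theorem}

\begin{theorem}[Monotone expanders \cite{BY13}]\label{thm:expander}
There are constants $d_0$ and $c_0>0$ such that, for every $N$, one can compute in time $N^{\Oh(1)}$ a family $\Psi_N$ of at most $d_0$ increasing partial maps of $\Z_N$ with the following property. For each $A\subseteq\Z_N$ with $|A|\leq N/2$, at least $c_0|A|$ pairs $(a,\psi)\in A\times\Psi_N$ satisfy $\psi(a)\in\Z_N\setminus A$.
\end{theorem}

Bourgain and Yehudayoff state the stronger property of vertex expansion. Any finite set of small values of $N$ is covered by the maps $a\mapsto a\pm1$.

\section{Overview of Our Techniques}

\subsection{A PCP Theorem for Monotone Graphs}

\paragraph{Why routing fails.}
The usual way to move a CSP onto a structured graph is to send each constraint along a path. By counting, a typical cubic instance needs paths of logarithmic length to fit into a class of bounded twin-width. Breaking one edge on each path then satisfies everything else, and the gap drops to $\Oh(1/\log n)$. We therefore change how the proof is encoded.

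\paragraph{Arbitrary shifts are cheap.}
Order $\Z_M\times\Z_N$ lexicographically. For \emph{any} function $g$, the map
\[
(\omega,u)\mapsto(\omega,\ u+g(\omega)\bmod N)
\]
is a union of two increasing maps, one where the addition wraps around and one where it does not. Moreover, a table indexed by $u$ can be copied once for each $\omega$, and the copies can be kept consistent by a monotone expander on the first coordinate. So a monotone graph can simulate a verifier that reads a table at $u+g(\omega)$, provided $u$ is uniformly random. The irregularity of the instance can be stored in $g$.

\paragraph{Warmup: exponential size.}
Suppose a verifier with seed $\omega$ wants bit $z(\omega)$ of a proof $\pi\in\zo^m$. We ask instead for a table $F$ such that
\[
F(u)\oplus F(u+s(z))=\pi_z
\]
for suitable shifts $s(z)$ and at least half of all $u$. A variant of the Hadamard code has this property. There is no need to test that $F$ is a codeword. For any $F$ and any fixed $u$, the left-hand side defines \emph{some} proof, and on a negative instance the old verifier rejects that proof with constant probability. The only defect is that $F$ has exponential length.

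\paragraph{Polynomial size.}
A Reed--Muller code has polynomial length and can also be decoded through shifts, but it needs polylogarithmically many of them. A PCP of proximity reduces the number of queries to a constant again. Its own queries are unstructured, but they choose among only polylogarithmically many positions. Hence we split each address into a structured part and an arbitrary \emph{residue}. Two rounds shrink the range of the residue from $n$ to $(\log\log n)^{\Oh(1)}$, at which point the warmup is affordable.

\subsection{Monotone Graphs Have Short Subdivisions of Twin-Width Four}

The edges of one increasing map can be routed side by side, like the wires of a ribbon cable. There are only constantly many ribbons, so we can afford any routing of them, however wasteful. This gives the queue and stack layouts.

For twin-width, we run the merging process backwards and repeatedly split an interval of the vertex ordering. Each split travels along the ribbons like a zipper. Parts normally have at most three neighbors, and the part at the head of a zipper has at most four. The difficulty is that the two ends of a ribbon are split in different places, so a zipper must stop before it reaches the far end. We show that a constant ribbon length always leaves room for this.

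\section{A PCP Theorem for Monotone Graphs}

This section proves the following statement.

\begin{pcprestatement}
\pcpstatement
\end{pcprestatement}

\subsection{Triangular Verifiers}

Let $\Omega=\Z_{N_1}\times\dots\times\Z_{N_k}$, ordered lexicographically. For $I\subseteq[k]$, let $\omega_I$ be the restriction of $\omega\in\Omega$ to the coordinates in $I$, and let $\Omega_I$ be the set of these restrictions. A \emph{shear} is a map $T:\Omega\to\Omega$ of the form
\[
(T\omega)_i=\omega_i+g_i(\omega_1,\dots,\omega_{i-1})\bmod N_i,
\]
where each $g_i$ is an arbitrary function into $\Z_{N_i}$.

\begin{lemma}\label{lem:shear}
A shear is a bijection, and it is a union of at most $2^k$ increasing partial maps.
\end{lemma}
\begin{proof}
The coordinates of $\omega$ can be recovered from $T\omega$ in order, so $T$ is a bijection. Group the points of $\Omega$ by the set of coordinates in which the addition wraps around. Let $\omega<\omega'$ lie in one group and first differ in coordinate $i$. Their images agree before coordinate $i$. In coordinate $i$, both points are changed by the same integer. Hence $T\omega<T\omega'$.
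\end{proof}

\begin{definition}
A \emph{triangular verifier} $\V$ consists of the following data, all listed explicitly.
\begin{itemize}
\item A set of seeds $\Omega=\Z_{N_1}\times\dots\times\Z_{N_k}$ and an integer $m\geq1$, called the \emph{range}.
\item A set of \emph{tables} $\tau$, each with an \emph{index set} $I_\tau\subseteq[k]$.
\item \emph{Queries} $(\tau_i,T_i,z_i)$ for $i\in[q]$, where $\tau_i$ is a table, $T_i$ is a shear, and the \emph{residue} $z_i:\Omega\to[m]$ is arbitrary. Every table occurs in some query.
\item A predicate $P_\omega:\zo^q\to\zo$ for each seed $\omega$.
\end{itemize}
A \emph{proof} $\pi$ gives a function $\pi_\tau:\Omega_{I_\tau}\times[m]\to\zo$ for each table. On seed $\omega$, the verifier reads
\[
b_i=\pi_{\tau_i}\big((T_i\omega)_{I_{\tau_i}},\ z_i(\omega)\big)\qquad(i\in[q])
\]
and accepts if $P_\omega(b_1,\dots,b_q)=1$. Its \emph{size} is $|\Omega|$ and its \emph{complexity} is $\max\{k,q\}$. We write $\rej(\V)$ for the minimum over all proofs of the fraction of rejecting seeds.
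\end{definition}

Our first goal is to remove the residues entirely.

\begin{theorem}\label{thm:triangular}
There are constants $c$ and $\gamma>0$ such that it is NP-hard to distinguish $\rej(\V)=0$ from $\rej(\V)\geq\gamma$ for triangular verifiers $\V$ of range $1$ and complexity at most $c$.
\end{theorem}

\subsection{Shrinking the Range}

\paragraph{A code decoded by shifts.}
We first express the usual decoding of a polynomial along a line in terms of a cyclic group.

\begin{lemma}\label{lem:code}
For $m\geq4$, the following objects can be computed in time $m^{\Oh(1)}$:
\begin{itemize}
\item integers $N\leq m^{\Oh(1)}$ and $r\leq(\log m)^{\Oh(1)}$, and a set $U\subseteq\Z_N$ with $|U|\geq N/2$;
\item shifts $s(z,j)\in\Z_N$ for $z\in[m]$ and $j\in[r]$;
\item circuits of size $(\log m)^{\Oh(1)}$ recognizing non-empty sets $C_0,C_1\subseteq\zo^r$ at Hamming distance at least $r/4$ from each other.
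\end{itemize}
For every $x\in\zo^m$ there is a function $F:\Z_N\times[r]\to\zo$ such that
\[
\big(F(u+s(z,j),\,j)\big)_{j\in[r]}\in C_{x_z}\qquad\text{for all }z\in[m]\text{ and }u\in U.
\]
\end{lemma}
\begin{proof}
Let $h:=\lceil\log m\rceil$ and $a:=\lceil\log m/\log h\rceil$. Then $a\leq h$ and $m\leq h^a\leq m^2$. Choose a prime $p$ with $4ah<p\leq8ah$, and identify $[m]$ with a subset of $\{0,\dots,h-1\}^a\subseteq\F_p^a$. Set $\beta:=2ap$ and
\[
N:=\beta^a\leq(16h^3)^a\leq h^{7a}\leq m^{14}.
\]
For $v\in\Z_N$, let $\bar v\in\F_p^a$ be its vector of base-$\beta$ digits, reduced modulo $p$. Let $U$ consist of the numbers whose digits are all at most $\beta-p$. A union bound gives $|U|\geq(1-ap/\beta)N=N/2$.

Let $H$ encode an element of $\F_p$ by the Hadamard code of its binary expansion. This code has length at most $2p$ and relative distance $1/2$. The indices $j$ are pairs $(t,i)$, where $t\in\F_p\setminus\{0\}$ and $i$ is a position of $H$. Thus $r\leq2p^2$. For $b\in\zo$, put
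\[
C_b:=\big\{(H(g(t)))_{t\neq0}\ :\ g\in\F_p[X],\ \deg g<ah,\ g(0)=b\big\}.
\]
Membership is decidable in time $p^{\Oh(1)}$ by interpolation. Distinct polynomials of degree less than $ah$ agree on fewer than $ah\leq(p-1)/4$ points. So $C_0$ and $C_1$ are at distance at least $3r/8$.

Define $s(z,(t,i))$ to be the number whose digits are the entries of $t^{-1}z$, taken in $\{0,\dots,p-1\}$. Given $x$, choose a polynomial $f:\F_p^a\to\F_p$ of degree less than $h$ in each variable with $f(z)=x_z$ for all $z\in[m]$. Set
\[
F(v,(t,i)):=H(f(t\bar v))_i.
\]
For $u\in U$, the sum $v=u+s(z,(t,i))$ has no carries, so $t\bar v=z+t\bar u$. The word in the statement is therefore the encoding of $g(X)=f(z+X\bar u)$. This polynomial has degree less than $ah$, and $g(0)=x_z$.
\end{proof}

\paragraph{From range $m$ to polylogarithmic range.}
In the next lemma, all hidden constants depend only on the complexity of $\V$.

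\begin{lemma}\label{lem:shrink}
Given a triangular verifier $\V$ with seeds $\Omega$ and range $m\geq4$, we can compute in time $(m|\Omega|)^{\Oh(1)}$ a triangular verifier $\V'$ of complexity $\Oh(1)$, size $|\Omega|\,m^{\Oh(1)}$, and range $(\log m)^{\Oh(1)}$. If $\rej(\V)=0$, then $\rej(\V')=0$. In all cases, $\rej(\V)\leq\Oh(\rej(\V'))$.
\end{lemma}
\begin{proof}
Take the objects of Lemma~\ref{lem:code}. For each predicate $P$ on $q$ bits, let $K_P$ be a circuit that accepts $(y^1,\dots,y^q)\in(\zo^r)^q$ exactly when there is a $b\in\zo^q$ with $P(b)=1$ and $y^i\in C_{b_i}$ for all $i$. It has size $(\log m)^{\Oh(1)}$. Apply Theorem~\ref{thm:pcpp} to each $K_P$ with $\delta=1/(8q)$. There are constantly many predicates, so by repeating whole lists we may give all lists the same length $W\leq(\log m)^{\Oh(1)}$.

\emph{Construction.} The seeds of $\V'$ are the triples $(\omega,e,u)\in\Omega\times\Z_W\times\Z_N$, with the coordinates in this order. Each old table $\tau$ receives the index set $I_\tau\cup\{k+2\}$. We add a table $*$ with index set $[k]\cup\{k+2\}$. The new range is the maximum of $r$ and the lengths of the auxiliary strings.

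For a new proof $\pi'$, an old table $\tau$, and $v\in\Omega_{I_\tau}$, $z\in[m]$, $u\in\Z_N$, define the word
\[
Y_\tau(v,z,u):=\Big(\pi'_\tau\big((v,\,u+s(z,j)),\ j\big)\Big)_{j\in[r]}.
\]
On seed $(\omega,e,u)$, the verifier accepts if $u\notin U$. Otherwise it runs test number $e$ for $K_{P_\omega}$. The input consists of the words
\[
y^i:=Y_{\tau_i}\big((T_i\omega)_{I_{\tau_i}},\,z_i(\omega),\,u\big)\qquad(i\in[q]),
\]
and the auxiliary string is read from $\pi'_*((\omega,u),\cdot)$.

\emph{Triangularity.} The $\kappa$ positions read by the test depend only on $(\omega,e)$. For each of them we make $q+1$ queries, one to each $y^i$ and one to the auxiliary string. The $q$ unneeded queries read the first bit of their word, and the predicate ignores them. A query to bit $j=j(\omega,e)$ of $y^i$ has residue $j$ and uses the map
\[
(\omega,e,u)\mapsto\big(T_i\omega,\ e,\ u+s(z_i(\omega),j(\omega,e))\big),
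\]
which is a shear. A query to $*$ uses the identity. Hence $\V'$ is triangular and makes $\kappa(q+1)$ queries.

\emph{Completeness.} Suppose $\V$ always accepts $\pi$. For each $\tau$ and $v$, let $\pi'_\tau((v,\cdot),\cdot)$ be the function $F$ given by Lemma~\ref{lem:code} for the string $\pi_\tau(v,\cdot)$. For $u\in U$ we then have $y^i\in C_{b_i}$, where $b_i$ is the $i$th bit read by $\V$ on $\omega$. So $K_{P_\omega}$ accepts $(y^1,\dots,y^q)$. This input does not depend on $e$, and we store an auxiliary string that passes all tests in $\pi'_*((\omega,u),\cdot)$.

\emph{Soundness.} Fix any $\pi'$ and any $u\in U$. Define a proof $\pi^u$ for $\V$ by letting $\pi^u_\tau(v,z)$ be the bit $b$ for which $C_b$ is nearest to $Y_\tau(v,z,u)$, with ties resolved to $0$. By the triangle inequality, this word is at distance at least $r/8$ from $C_{1-b}$.

Suppose $\V$ rejects $\pi^u$ on seed $\omega$, after reading $b_1,\dots,b_q$. Every input accepted by $K_{P_\omega}$ has its $i$th block in $C_{1-b_i}$ for some $i$. It therefore differs from $(y^1,\dots,y^q)$ in at least $r/8=\delta qr$ bits. So $\V'$ rejects $(\omega,e,u)$ for at least a $\rho$-fraction of the choices of $e$. Averaging over $\omega$ and $u$ gives $\rej(\V')\geq\rho\rej(\V)/2$.
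\end{proof}

\paragraph{From small range to range one.}
We now formalize the warmup.

\begin{lemma}\label{lem:finish}
Given a triangular verifier $\V$ with seeds $\Omega$, range $m$, and complexity $c$, we can construct one of range $1$, complexity at most $2c$, and size $|\Omega|(2m)^m$, in time polynomial in this size for fixed $c$. The new verifier $\V'$ satisfies $\rej(\V')\geq\rej(\V)/2$, and $\rej(\V')=0$ if $\rej(\V)=0$.
\end{lemma}
\begin{proof}
Let $N:=(2m)^m$ and $s(z):=(2m)^{z-1}$. Write $u_1,\dots,u_m$ for the base-$2m$ digits of $u\in\Z_N$, least significant first. Let $U$ be the set of numbers with no digit equal to $2m-1$, so that $|U|\geq N/2$.

The new seeds are the pairs $(\omega,u)\in\Omega\times\Z_N$, and table $\tau$ receives the index set $I_\tau\cup\{k+1\}$. For a new proof $\pi'$, put
\[
\pi^u_\tau(v,z):=\pi'_\tau(v,u)\oplus\pi'_\tau(v,u+s(z)).
\]
The verifier accepts if $u\notin U$, and otherwise runs $\V$ on $\pi^u$ with seed $\omega$. The $i$th old query becomes two queries, with the shears $(\omega,u)\mapsto(T_i\omega,u)$ and $(\omega,u)\mapsto(T_i\omega,u+s(z_i(\omega)))$.

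For each $u\in U$, the proof $\pi^u$ is rejected with probability at least $\rej(\V)$. This proves the inequality. Conversely, given a proof $\pi$ for $\V$, set $\pi'_\tau(v,u):=\sum_z u_z\,\pi_\tau(v,z)\bmod2$. For $u\in U$, adding $s(z)$ raises $u_z$ by one and changes no other digit. Hence $\pi^u=\pi$ for all $u\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangular}]
A formula of size $n$ from Theorem~\ref{thm:oldpcp} is a triangular verifier of complexity $3$. The seed is the number of a clause, the only table has an empty index set, the shears are the identity, and the residues name the variables of the clause. The range is at most $n$. We may always enlarge a range to be at least $4$.

Two applications of Lemma~\ref{lem:shrink} give a verifier of polynomial size and range $m\leq(\log\log n)^{\Oh(1)}$. Lemma~\ref{lem:finish} then multiplies the size by $(2m)^m=n^{o(1)}$. Each of the three steps keeps the complexity bounded and loses only a constant factor in the gap.
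\end{proof}

\subsection{From Verifiers to Formulas}

We now prove Theorem~\ref{thm:pcp}. Let $\V$ be a verifier from Theorem~\ref{thm:triangular}, and omit its trivial residues from the notation.

\paragraph{The constraints.}
Add a reference table $0$ with $I_0=\varnothing$. Its purpose is to make every constraint invariant under negating all variables. For each table $\tau$, including $0$, and each $\omega\in\Omega$, create a Boolean variable $X_{\tau,\omega}$. At each $\omega\in\Omega$, impose the following constraints.
\begin{enumerate}
\item For each $\tau$, each $i\notin I_\tau$, and each $\psi\in\Psi_{N_i}$ defined at $\omega_i$, require $X_{\tau,\omega}=X_{\tau,\omega'}$, where $\omega'$ is $\omega$ with $\omega_i$ replaced by $\psi(\omega_i)$.
\item Require $P_\omega\big(X_{\tau_1,T_1\omega}\oplus X_{0,\omega},\ \dots,\ X_{\tau_q,T_q\omega}\oplus X_{0,\omega}\big)=1$.
\end{enumerate}
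If $\V$ always accepts $\pi$, then all constraints hold for $X_{0,\omega}=0$ and $X_{\tau,\omega}=\pi_\tau(\omega_{I_\tau})$.

\begin{lemma}\label{lem:decode}
If an assignment violates $\eta|\Omega|$ constraints, then $\rej(\V)\leq\big(1+2k(q+1)/c_0\big)\eta$.
\end{lemma}
\begin{proof}
Fix $\tau$ and $i\notin I_\tau$. Consider a line of $\Omega$ on which only coordinate $i$ varies, and let $A$ be the set of its points where $X_{\tau,\cdot}$ takes a minority value. Two independent uniform points of the line have different values with probability at most $2|A|/N_i$. By Theorem~\ref{thm:expander}, at least $c_0|A|$ equalities on the line are violated. Averaging over the lines shows that resampling coordinate $i$ of a uniform $\omega$ changes $X_{\tau,\omega}$ with probability at most $2\eta/c_0$.

Resample the coordinates outside $I_\tau$ one after another. The value changes with probability at most $2k\eta/c_0$. Fixing the best choice of the new coordinates gives a function $\pi_\tau$ on $\Omega_{I_\tau}$ with
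\[
\Pr_\omega\big[X_{\tau,\omega}\neq\pi_\tau(\omega_{I_\tau})\big]\leq2k\eta/c_0.
\]
Here $\pi_0$ is a single bit. Give $\V$ the proof $(\pi_\tau\oplus\pi_0)_{\tau\neq0}$. It can reject on $\omega$ only if the second constraint at $\omega$ is violated, or one of the $q+1$ variables of that constraint disagrees with its table. Each $T_i\omega$ is uniform by Lemma~\ref{lem:shear}, so a union bound finishes the proof.
\end{proof}

\paragraph{The formula.}
Let $\nae$ be the predicate stating that its arguments are not all equal. Write each equality $X=X'$ as $\nae(X,X,\neg X')$.

For the second constraint at $\omega$, put $Z:=X_{0,\omega}$ and express $P_\omega$ by a constant-size 3-CNF with fresh, existentially quantified variables. Represent each fresh variable as $Y\oplus Z$ for a new variable $Y$, so that it has the same form as the inputs. A clause then reads
\[
(A\oplus Z)\vee(B\oplus Z)\vee(C\oplus Z)
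\]
for literals $A,B,C$. This is $\nae(A,B,C,Z)$, which holds exactly when $\nae(A,B,D)\wedge\nae(\neg D,C,Z)$ holds for some value of a fresh variable $D$.

Finally, replace each ternary constraint $\nae(A,B,C)$ by the clauses $A\vee B\vee C$ and $\neg A\vee\neg B\vee\neg C$. The resulting formula has $\Oh(|\Omega|)$ clauses. If $\rej(\V)=0$, all $\nae$ constraints can be satisfied, which is the first case of Theorem~\ref{thm:pcp}. In the other case, Lemma~\ref{lem:decode} shows that every assignment violates at least $\eta|\Omega|$ of the original constraints, for a constant $\eta>0$. Each of them forces a different clause to be false.

\paragraph{Monotonicity.}
Let $\Gamma$ be the graph on $\Omega$ whose edges are given by the shears $T_i$ and by the maps $\omega\mapsto\omega'$ in the equality constraints. For fixed $i$ and $\psi$, the latter map is increasing in the lexicographic order. By Lemma~\ref{lem:shear}, $\Gamma$ is $(q2^k+kd_0)$-monotone.

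Send $X_{\tau,\omega}$, and all clauses and fresh variables created at $\omega$, to the vertex $\omega$ of $\Gamma$. Preimages have bounded size, and a clause and its variables go to equal or adjacent vertices. By Lemma~\ref{lem:local}, the incidence graph is $\Oh(1)$-monotone. This proves Theorem~\ref{thm:pcp}.

\section{Monotone Graphs Have Short Subdivisions of Twin-Width Four}

We turn to the structural theorem.

\begin{structuralrestatement}
\structuralstatement
\end{structuralrestatement}

\subsection{Routing Edges in Ribbons}\label{sec:ribbons}

\paragraph{Tracks.}
We say that a graph $H$ is \emph{laid out over} a base graph $B$ if $V(H)$ is partitioned into ordered independent sets, called \emph{tracks}, one for each node of $B$, with the following property. Edges occur only between tracks that are adjacent in $B$, and between two such tracks they form an order-preserving matching. To \emph{subdivide a base edge}, we subdivide it in $B$ and subdivide every edge of its matching in $H$. The new vertices form a track, ordered like the matching.

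\paragraph{The base graph.}
Let $G=(V,E)$ be as in the theorem. We may assume that $E\neq\varnothing$. For each edge, choose one representation $\{x,\psi_i(x)\}$, and call $x$ its \emph{tail} and $\psi_i(x)$ its \emph{head}. At each vertex, give the incident edges distinct \emph{ports} from $\{1,2,3\}$. Group the edges into at most $9d$ non-empty \emph{classes} according to the map, the port at the tail, and the port at the head. Within a class, tails and heads induce the same linear order. Each class has two \emph{ends}, a tail end and a head end, and each end has a port.

Build a rooted tree as follows. The root has one child for each port in use. That child is the root of a binary tree with one leaf for each class end using the port. Obtain $B$ by joining the two leaves of each class with an edge, called the \emph{link} of the class. Then $B$ has maximum degree at most $3$ and $\Oh(d)$ nodes.

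\paragraph{The layout.}
The track of the root is $V$. Each half-edge $(v,f)$, where $v$ is an endpoint of $f\in E$, belongs to one leaf. The track of a non-root node contains a copy of every half-edge whose leaf lies in the subtree of that node. These half-edges all have the same port, so their vertices $v$ are distinct. We may thus regard the track as a subset of $V$, with the inherited order.

Replace each edge $f=uv$ by a path that starts at $u$, descends through the copies of $(u,f)$, crosses the link, and ascends through the copies of $(v,f)$ to $v$. This is a subdivision of $G$ laid out over $B$.

\subsection{Bounding Queue Number and Stack Number}

\begin{lemma}\label{lem:layouts}
For every graph $B$ of maximum degree at most $3$ there is an $L$ with the following property. If $H$ is laid out over $B$ and each base edge is subdivided at least $L$ times, then the resulting graph has queue number at most $2$ and stack number at most $3$.
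\end{lemma}
\begin{proof}
We first list the nodes of a subdivision of $B$ from left to right. An edge is stored in a queue or a stack when its left end is listed, and is removed when its right end is listed. A \emph{move} lists a new subdivision node, which removes one edge and stores its continuation.

\emph{Queues.} Replace each edge $uv$ of $B$ by a path $u,u',w,v',v$, and direct both edges at $w$ towards $w$. At each original node, direct one incident edge inwards and the others outwards. This orientation is acyclic, and all in-degrees and out-degrees are at most two. We list the nodes in a topological order. Between steps, all stored edges are in the first queue, which can be rotated by moves from that queue to itself.

If the next node has two incoming edges, rotate one to the front and move it to the second queue. Rotate the remaining incoming edge, if any, to the front of the first queue. List the node, removing its incoming edges and storing its outgoing edges in different queues. Empty the second queue by a move. Then rotate each new edge to the front, move it to the second queue, and move it back.

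This lays out one fixed subdivision of $B$. While an edge is alone in the second queue, we may insert any number of moves from that queue to itself. So we can lay out every subdivision in which all edges are long enough.

No node stores two edges in the same queue or removes two edges from the same queue. Hence two edges of one queue have distinct left ends and distinct right ends, and these appear in the same order. Replace every node by its track, in increasing order, and put each matching in the queue of its base edge. Edges of different matchings in one queue do not nest, by the preceding observation. Edges of one matching do not nest, since the matching preserves order.

\emph{Stacks.} List the original nodes first, each pushing its half-edges onto different stacks. Moves always go between different stacks. Handle the edges of $B$ one at a time. Move everything to the first stack, and then empty that stack, sending the two halves of the current edge to the third stack and all others to the second. Move one of the two halves to the first stack, and list a node that pops both halves. The last move can be made directly or by way of the second stack. We choose so that the edge gets an odd number of subdivision nodes.

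The resulting subdivision of $B$ is bipartite, and the edges of each stack form a non-crossing matching. Replace the nodes by their tracks, in increasing order on one side of the bipartition and in decreasing order on the other. Edges over one base edge now nest. Edges over different base edges of one stack have their ends in four different tracks and do not cross. So we have a three-stack layout in which each stack is a matching.

It remains to allow more subdivisions. For each edge of $H$, choose a subdivision vertex $u$ on it and an edge $uv$ at $u$. Subdivide $uv$ as often as needed, place the new vertices in path order immediately after $u$, and keep the new edges in the stack of $uv$. All but the last of these edges join consecutive vertices. The last one crosses no edge of its stack, because $uv$ neither crossed nor shared an end with any of them.
\end{proof}

\paragraph{Choosing $\ell_0$.}
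Let $C:=108d$, and take $L$ from Lemma~\ref{lem:layouts} for the base graph of Section~\ref{sec:ribbons}. Subdivide each tree edge of $B$ exactly $L$ times, and call the resulting tree $T$. The tracks of $T$ can still be regarded as subsets of $V$, and edges between them join copies of the same vertex.

Each class has its own link. For large $\ell$, we can therefore subdivide the links so that every edge of $G$ gets exactly $\ell$ subdivision vertices. Choose $\ell_0$ so that, for $\ell\geq\ell_0$, each link is subdivided at least
\[
\max\{L,\ \operatorname{diam}(T),\ 2C+2\}
\]
times. There are finitely many base graphs for each $d$, so $\ell_0$ depends only on $d$. Let $G'$ be the $\ell$-subdivision with this layout. Lemma~\ref{lem:layouts} gives its queue and stack layouts.

\subsection{Bounding Twin-Width}

We give a merging sequence for $G'$ in which every quotient has maximum degree at most $4$. It passes through the partition into tracks. The portion after that point follows the argument of \cite{BBD22}.

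\begin{lemma}\label{lem:base}
The tracks of $G'$ can be merged into one part with all quotients of maximum degree at most $4$.
\end{lemma}
\begin{proof}
The quotient by tracks consists of $T$ and the subdivided links. Consider a link between leaves $x$ and $y$. Merge consecutive internal nodes until it has the same length as the path from $x$ to $y$ in $T$. Then merge the $i$th internal nodes of the two paths, for $i=1,2,\dots$ in turn. No other link is attached to an internal node of the tree path. So the newly merged node is adjacent only to its at most three tree neighbors and to the next node of the link. Once all links are gone, repeatedly merge a leaf of the tree into its neighbor.
\end{proof}

\paragraph{Intervals of the root track.}
Suppose an ordered set carries $D$ increasing partial maps and is partitioned into intervals. Call $(\psi,I,J)$ \emph{active} if $\psi$ sends some element of the interval $I$ into the interval $J$. The \emph{load} of $I$ is the number of active triples $(\psi,I,J)$ plus the number of active triples $(\psi,J,I)$. The next lemma is a simple case of the greedy merging of Guillemot and Marx \cite{GM14}.

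\begin{lemma}\label{lem:load}
The singletons can be merged into one interval, two consecutive intervals at a time, with all loads at most $12D$. In particular, $D$-monotone graphs have twin-width at most $12D$.
\end{lemma}
\begin{proof}
Singletons have load at most $2D$. Suppose there are $p\geq2$ intervals. As $x$ increases, the intervals containing $x$ and $\psi(x)$ only move right. So each map has fewer than $2p$ active triples, and the total load is at most $4Dp$. Among $\lfloor p/2\rfloor\geq p/3$ disjoint pairs of consecutive intervals, one has total load at most $12D$. Merge that pair. The new load is at most the sum of the two old loads, and no other load increases.
\end{proof}

Apply the lemma to $V$ with one map for each class. All loads are at most $12\cdot9d=C$. Read backwards, this is a sequence of interval partitions $\Pp$ that starts with $\{V\}$ and splits one interval at a time. We follow it with a sequence of splits in $G'$, starting from the partition into tracks.

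\paragraph{The invariant.}
Number the tracks along a link $0,\dots,\lambda$, where $0$ and $\lambda$ are its leaves. Fix a middle track $\mu$ with $\mu\geq C+1$ and $\lambda-\mu\geq C+1$. All these tracks are copies of the same ordered class. A \emph{gap} is a position between two consecutive elements of the class. Track $i$ is partitioned into intervals by a set $S_i$ of gaps. Between consecutive splits of $\Pp$, we maintain the following.
\begin{enumerate}
\item On each track of $T$, the parts are the non-empty intersections with the intervals of $\Pp$.
\item On each link, $S_0\subseteq\dots\subseteq S_\mu\supseteq\dots\supseteq S_\lambda$ and $S_\mu=S_0\cup S_\lambda$.
\item Each part of a link track $i\neq\mu$ is a union of at most two parts of the next track towards $\mu$.
\end{enumerate}
These conditions hold initially. They imply that the quotient has maximum degree at most $3$. Indeed, a part has at most one neighbor across each tree edge. Along a link it has at most two neighbors towards the middle, and one in each direction leading away from the middle. When $\Pp$ consists of singletons, conditions 1 and 2 force all parts of $G'$ to be singletons.

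\begin{lemma}\label{lem:split}
Suppose the invariant holds for $\Pp$, and let $\Pp'$ be the next partition. We can establish the invariant for $\Pp'$ by splitting one part at a time, with all quotients of maximum degree at most $4$.
\end{lemma}
\begin{proof}
\emph{The tree.} Update the non-leaf tracks of $T$ to $\Pp'$, with parents before children. Each update splits at most one part. A part on an updated track has at most one neighbor on each adjacent track, so its degree is at most $3$. A part on a non-leaf track that is still waiting has at most two neighbors on its parent track, and at most one on each of its at most two child tracks. A part on a leaf has at most two neighbors on its parent track and at most two along its link. Thus all degrees are at most $4$.

\emph{The links.} Now update the leaves one at a time. By symmetry, suppose the current leaf is track $0$ of its link. The update adds at most one gap to $S_0$. If it adds none, there is nothing to do, so let $g$ be the new gap. Whenever $g\notin S_i$, let $J_i$ be the part of track $i$ that has $g$ in its interior. We choose a stopping index $j<\lambda$ as follows.

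If $g\in S_\mu$, let $j\leq\mu$ be the least index with $g\in S_j$.

If $g\notin S_\mu$, consider the chain $J_\mu\subseteq J_{\mu+1}\subseteq\dots\subseteq J_\lambda$. Whether or not leaf $\lambda$ has been updated, $J_\lambda$ lies within one interval of $\Pp$, and this interval has load at most $C$. Track $0$ is still partitioned according to $\Pp$, so $J_\lambda$ meets at most $C$ of its parts. Since $S_\mu=S_0\cup S_\lambda$, it follows that $J_\lambda$ is a union of at most $C$ parts of track $\mu$. Each $J_i$ in the chain is a union of such parts, so at most $C-1$ inclusions are strict. Hence we can choose $j$ with $\mu<j<\lambda$ and $J_j=J_{j-1}$.

In both cases, split $J_0,J_1,\dots,J_{j-1}$ at $g$, in this order.

\emph{Degrees.} The number of neighbors that a part has on an adjacent link track is one plus the number of that track's gaps in the interior of the part. Suppose $J_0,\dots,J_{i-1}$ have been split, where $1\leq i\leq j$. The only new gap is $g$, and it is not interior to any part on tracks $0,\dots,i-1$. So $J_i$, if it exists, has gained one neighbor. Every other part has at most as many neighbors as the part it came from. As $0<i<\lambda$, the part $J_i$ had degree at most $3$ before. Thus all degrees remain at most $4$.

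\emph{The invariant.} In the first case, $g$ now belongs to $S_0,\dots,S_\mu$ and the other half of the link is unchanged. In the second case, it belongs to exactly $S_0,\dots,S_{j-1}$, with $j-1\geq\mu$. So condition 2 holds. Condition 3 can only be affected for a part that has $g$ in its interior and whose next track towards $\mu$ has gained $g$. The only such part is $J_j$ in the second case. It consisted of one part of track $j-1$, and now consists of two. Condition 1 holds once all leaves have been updated.
\end{proof}

Reversing all these splits merges the singletons of $G'$ into its tracks, and Lemma~\ref{lem:base} completes the sequence. Every construction in this section takes polynomial time. This proves Theorem~\ref{thm:structural}.

\section{Hardness of Approximation}

\subsection{Cuts, Covers, and Dominating Sets}

We prove Theorem~\ref{thm:main}. Take a formula from Theorem~\ref{thm:pcp} with $M$ clauses and $n\leq3M$ variables, discarding unused variables. Its incidence graph has bounded degree, so each variable occurs at most $D$ times for a constant $D\geq2$. We use the standard gadgets below. In each soundness argument, the formula is in the second case of Theorem~\ref{thm:pcp}.

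Build a graph $G$ with a cycle of length $2D$ for each variable $x$, labeled alternately by $x$ and $\neg x$, and a triangle for each clause, labeled by its literals. Join each triangle vertex to a cycle vertex with the same label, using every cycle vertex at most once.

\paragraph{Maximum cut.}
Suppose every clause has a true and a false literal. Color cycle vertices by the values of their labels, and triangle vertices by the opposite values. Exactly $M$ edges are uncut.

Conversely, consider a cut with $M+s$ uncut edges. Every triangle has one or three of them. So there are at most $s$ \emph{defects}, meaning monochromatic triangles or uncut edges outside the triangles. Assign each variable $x$ the color of one fixed cycle vertex labeled $x$. A clause is satisfied if there is no defect in its triangle, its three joining edges, or the cycles of its variables. Each defect affects at most $D$ clauses. Hence $s\geq\gamma M/D$.

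\paragraph{Vertex cover and independent set.}
A satisfying assignment gives a vertex cover of size $Dn+2M$. Take the true cycle vertices, and omit one true vertex from each triangle.

Any vertex cover has at least $D$ vertices in each cycle and two in each triangle. If its size is $Dn+2M+s$, then all but at most $s$ of these bounds are tight. In a tight cycle, the cover consists of all vertices with one label, and we make that literal true. A tight triangle omits a vertex, whose cycle neighbor must be in the cover. So a clause is satisfied if its triangle and its cycles are tight. Again $s\geq\gamma M/D$. Taking complements gives the same additive gap for \textsc{Independent Set}.

\paragraph{Dominating set.}
Here we use a different graph. Each variable $x$ has a cycle of length $3D$, labeled periodically by $x$, $\neg x$, and a blank. Each clause is one vertex, joined to three cycle vertices labeled by its literals. Again every cycle vertex is used at most once. For a satisfying assignment, the true cycle vertices form a dominating set of size $Dn$.

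Let $S$ be a dominating set of size $Dn+s$. The closed neighborhoods of the blank vertices partition each cycle, so $S$ has at least $D$ vertices in each cycle. Call a variable \emph{good} if $S$ has exactly $D$ vertices in its cycle and contains none of its clause vertices. At most $3s$ variables are not good. On a good cycle, $S$ consists of every third vertex, and we set $x$ to true exactly when these vertices are labeled $x$. A clause with only good variables is not in $S$, so it is dominated by a true literal. Hence $s\geq\gamma M/(3D)$.

\paragraph{Subdividing.}
Both graphs are subcubic and have $\Oh(M)$ vertices. Mapping each gadget to its variable or clause shows, by Lemma~\ref{lem:local}, that they are $\Oh(1)$-monotone. Apply Theorem~\ref{thm:structural} with a constant $\ell$ divisible by $6$.

Subdividing an edge twice raises the maximum cut by exactly two, and raises the vertex cover and independence numbers by exactly one \cite{Pol74}. Subdividing an edge three times raises the domination number by exactly one \cite{Kor92}. So each optimum changes by a known amount. The additive gaps remain at least $\gamma M/(3D)$, while all optima remain $\Oh(M)$. This proves Theorem~\ref{thm:main}.

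\subsection{Extension to Optimal Inapproximability}

We prove Theorem~\ref{thm:hastad}. From a formula of Theorem~\ref{thm:pcp}, form the clause--variable game. One prover gives a satisfying assignment for a random clause, the other gives a value for the variable of a random literal in it, and they win if the answers agree. This projection game has value $1$ or at most $1-\gamma/3$, and its question graph is the incidence graph.

By parallel repetition \cite{Raz98}, for every $\delta>0$ there is a constant $t$ such that the $t$-fold game has value $1$ or at most $\delta$. Order its questions lexicographically. Each edge is obtained by applying, in every coordinate, one of the $d$ maps or its inverse. Any fixed choice of these $t$ maps is increasing on tuples. So the new question graph is $(2d)^t$-monotone.

H{\aa}stad's reduction \cite[Section 5]{Has01} has the following form. For each $\eta>0$ and sufficiently small $\delta$, it turns this game into a system of parity equations on at most three variables each. There are constantly many variables for each question. There are constantly many equations for each edge, with repetitions representing probabilities, and they involve only variables of its two ends. If the game has value $1$, then a $(1-\eta)$-fraction of the equations can be satisfied. If it has value at most $\delta$, then at most a $(\frac12+\eta)$-fraction can be satisfied. Replacing each equation by the usual four clauses gives the fractions $1-\eta/4$ and $\frac78+\eta/4$ for \textsc{Max-3-SAT}.

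By Lemma~\ref{lem:local}, both incidence graphs are $d'$-monotone for some $d'$ depending only on $\eta$. Their degree and queue number are at most $2d'$, and their twin-width is at most $12d'$ by Lemma~\ref{lem:load}. Taking $\eta$ small proves the theorem.

\subsection{Vertex-Minor-Closed Classes}

We prove Theorem~\ref{thm:vertexminor}. The case of bounded rank-width is \cite[Theorem 1.2]{DL26}. For the other direction, recall that a \emph{circle graph} is an intersection graph of chords of a circle. Geelen, Kwon, McCarty, and Wollan \cite{GKMW23} proved that each circle graph is a vertex-minor of every graph of sufficiently large rank-width. So a vertex-minor-closed class of unbounded rank-width contains all circle graphs, and the next lemma finishes the proof.

\begin{lemma}
\csp is APX-hard on circle graphs.
\end{lemma}
\begin{proof}
Let $G=(V,E)$ be a \mc instance with optimum $c$, and set $R:=|E|^2$. Choose disjoint arcs $A_v$ for $v\in V$. For each edge $uv$, draw an \emph{edge chord} from the interior of $A_u$ to the interior of $A_v$, with all endpoints distinct. For each $v$, draw $R$ pairwise disjoint \emph{$v$-chords}, each cutting off a sub-arc of $A_v$ that contains all edge-chord endpoints in $A_v$. A $v$-chord crosses exactly the chords of the edges at $v$.

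Orient each edge $uv$ from $u$ to $v$. Require its chord to agree with every $u$-chord and to disagree with every $v$-chord. Place equality constraints on the at most $R$ crossings between edge chords.

Ignore these last constraints for the moment. The $v$-chords are non-adjacent and have identical constraints, so some optimal labeling gives them a common label. The best label for the chord of $uv$ then satisfies $2R$ constraints if the labels of $u$ and $v$ differ, and $R$ otherwise. Hence the optimum of the whole instance lies between $R(|E|+c)$ and $R(|E|+c+1)$. Since $c\geq|E|/2$, a constant-factor gap for \mc gives a constant-factor gap here for all large $|E|$.
\end{proof}

\section{AI Disclosure}
This paper, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\end{document}
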